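\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Smoothing and adaptation of boosted random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averages of random trees are known to exploit up to two derivatives of the signal. T.~Randrianarisoa reached arbitrary regularity with a Bayesian forest of strongly correlated trees on the unit interval, and left open whether a frequentist forest can do so. We show that least-squares boosting does, with independent random trees of fixed depth, plain leaf averages, a small learning rate and early stopping. In regression on $[0,1]^d$ with an unknown smooth design density, it attains the minimax rate, up to logarithmic factors, for every H\"older regularity $\alpha>0$. It does so adaptively, on the whole cube, and without boundary correction. The same estimator is optimal for anisotropic, mixed and additive smoothness, and it has an analogue for densities. The proof rests on an exact identity: at every depth, the infinite forest of uniformly cut trees is diagonal in the tensor Legendre basis. We also show that a constant learning rate destroys the smoothing effect.
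\end{abstract}

\section{Introduction}

Sums of decision trees are among the most widely used predictors. They come in three main forms: random forests \cite{breiman}, Bayesian forests such as BART \cite{bart}, and gradient boosting \cite{friedman}. A single tree is a histogram, and gains nothing from regularity beyond the Lipschitz one. A basic question about ensembles is therefore how much more regularity a sum of trees can exploit.

For averages of trees whose partitions ignore the data, optimality is known up to order two. Arlot and Genuer \cite{ag} proved it in one dimension, away from the boundary, and Mourtada, Ga\"iffas and Scornet \cite{mgs} obtained it for Mondrian forests in any dimension. Cattaneo, Klusowski and Underwood \cite{cku} go further with a modified estimator. They cancel the leading bias terms by a signed combination of Mondrian forests of different resolutions, and obtain minimax rates at interior points for any H\"older exponent, provided the order of the correction is large enough.

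On the Bayesian side, the rates of \cite{rvdp,jr} are optimal for $\alpha\le1$, and Linero and Yang \cite{ly} handle larger $\alpha$ by making the trees themselves smooth. Randrianarisoa \cite{rand} was able to keep hard trees. His prior on densities on $[0,1)$ aggregates deterministic shifts of a single P\'olya tree, is modified near the endpoints, and adapts to every $\alpha>0$. He lists several directions as open: random and less correlated trees, regression, higher dimension, and computation. He also observes that his argument has no evident frequentist counterpart, and suggests that Bayesian forests may have an advantage in this respect.

Boosting is a natural candidate for such a counterpart. B\"uhlmann and Yu \cite{by} showed that boosting a smoothing spline adapts to regularities higher than the order of the spline. More generally, early-stopped gradient descent is optimal under source conditions of any order \cite{yrc,lrrc}. Boosting with randomised trees has been related to kernel methods and to a limiting flow in \cite{ubp,dd}, and boosted random histograms are shown in \cite{cai} to improve on a single histogram for differentiable signals. Recent work also describes the function class behind XGBoost, which has mixed smoothness of order one \cite{kg}, the Gaussian process limit of BART \cite{mh}, and spectral properties of ensembles \cite{vw}. To turn a source condition into a statement about smooth functions, however, one must identify the range of every power of the operator defined by the trees. To our knowledge this had not been done for recursive partitions.

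We make three contributions. First, we find that the operator of the infinite forest with uniform cuts maps polynomials to polynomials of the same degree. Its eigenfunctions are thus the Legendre polynomials, whatever the depth and the dimension. For one cut in one dimension this is a classical computation of Anderson and Darling \cite{ad}. Second, we deduce that boosting these trees is adaptive and minimax, up to logarithms, for all regularities. The result concerns the algorithm as it is run, with finitely many trees, empirical leaf averages and a non-uniform design. It holds up to the boundary, and it covers classes of mixed smoothness whose rates do not deteriorate with the dimension. Third, we prove that shrinkage is necessary for this.

Section~\ref{sec:set} describes the model and the estimator. The results are stated in Section~\ref{sec:res}, discussed in Section~\ref{sec:disc} and proved in Section~\ref{sec:proofs}. Two technical lemmas are placed after the references.

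\section{Boosting of purely random trees}\label{sec:set}

\subsection{Framework.}
Let $\Omega=[0,1]^d$. We observe i.i.d.\ copies $(X_i,Y_i)_{i\le n}$ of
\[
Y=f(X)+\varepsilon,\qquad \E[e^{u\varepsilon}\mid X]\le e^{u^2\sigma^2/2}\quad\text{for all }u\in\mathbb R .
\]
The law $P$ of $X$ has an unknown density $p\in C^\infty(\Omega)$ with $p>0$. We write $P_n$ for the empirical law of the design, and $\|\cdot\|$, $\|\cdot\|_n$, $\|\cdot\|_2$ for the $L^2$ norms under $P$, $P_n$ and Lebesgue measure. The first and the last are equivalent. The volume of a box $A$ is $|A|$, and $\preceq$ is the order on self-adjoint operators. We set $\ell=\log n$, and $[F]$ denotes the function $F$ clipped to $[-\ell,\ell]$.

For $j\in\mathbb N_0^d$, let $L_j(x)=\prod_iL_{j_i}(x_i)$ be the orthonormal tensor Legendre basis of $L^2(\Omega)$. Put $f_j=\langle f,L_j\rangle_2$ and
\[
w_j=\prod_{i=1}^d(1+j_i).
\]
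Fix an integer $D\ge1$, which will be the depth of the trees. Let $V_D$ be the closed span of the $L_j$ for which $j$ has at most $D$ nonzero entries. It consists of the sums of functions of at most $D$ coordinates, and is all of $L^2(\Omega)$ when $D\ge d$. For $s,R>0$, we consider the class
\[
\A^s(R)=\Big\{f\in V_D:\ \|f\|_\infty\le R,\ \sum_{w_j>N}f_j^2\le R^2N^{-2s}\ \text{ for all }N\ge1\Big\}.
\]
This single scale contains the usual ones (Lemma~\ref{lem:classes}). In particular, if $D\ge d$, an $\alpha$-H\"older ball lies in some $\A^{\alpha/d}(R)$. Constants, including those hidden in $\lesssim$, may depend on $d,D,s,R,\sigma$ and $p$, and $n$ is assumed large in terms of these.

\subsection{Smoothing by averaging and by iteration.}
A random tree $\T$ is obtained from $\Omega$ in $D$ rounds. In each round every cell is cut, independently of the others, along a uniformly chosen coordinate and at a uniform point of the corresponding side. This is the balanced purely random model of \cite{ag}, which is close to the totally randomised trees of \cite{extra}. We identify $\T$ with its $2^D$ leaves and write $A_\T(x)$ for the leaf containing $x$. The population version of the infinite forest is the operator
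\[
K_Pg(x)=\E_\T\Big[\frac1{P(A_\T(x))}\int_{A_\T(x)}g\,dP\Big].
\]
It is an average of orthogonal projections of $L^2(P)$, so $0\preceq K_P\preceq I$. When $p\equiv1$ we denote it by $K$.

An ordinary forest estimates $K_Pf$ and reduces its bias by growing deeper trees. Boosting keeps the depth fixed and iterates. After $M$ steps of size $\eta$ the bias is $(I-\eta K_P)^Mf$, which is small if $f$ is close to the range of a high power of $K_P$. For a periodic or reflected smoother, that range is restricted by boundary conditions that a typical smooth function violates. We will see that for $K_P$ there is no such restriction.

\subsection{The boosted forest.}
For a vector $y\in\mathbb R^n$, let $\Pi_{\T,n}\,y$ be the function on $\Omega$ equal, on each leaf, to the average of the $y_i$ with $X_i$ in that leaf. It is $0$ on empty leaves. Functions are identified with their values at the design points when needed. Given a learning rate $\eta\in(0,1]$ and i.i.d.\ trees $\T_1,\T_2,\dots$ independent of the data, define
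\begin{equation}\label{eq:boost}
F_0=0,\qquad F_{m+1}=F_m+\eta\,\Pi_{\T_{m+1},n}(Y-F_m).
\end{equation}
This is least-squares boosting \cite{friedman} with random partitions. The output $F_M$ is a sum of $M$ hard trees of depth $D$. We call $t=\eta M$ the boosting time. Expectations below are over both the data and the trees.

\section{Main results}\label{sec:res}

\subsection{Convergence rates in regression.}
We begin with a fixed number of trees. Set $\kappa=d+D+3$.

\begin{theorem}\label{thm:fixed}
Let $s,R>0$ and $f\in\A^s(R)$. For all $\eta\in(0,1]$ and $M$ such that $1\le t=\eta M\le n^2$,
\[
\E\|F_M-f\|_n^2+\E\|[F_M]-f\|^2\lesssim(\log n)^{\kappa}\Big(t^{-s}+\frac{\sqrt t}{n}+\eta\Big).
\]
\end{theorem}

The three terms are the squared bias, the variance due to the data, and the variance due to the trees. The choice $\eta=1/n$, $t\asymp n^{2/(2s+1)}$ gives the rate $n^{-2s/(2s+1)}$ up to logarithms, with no upper limit on $s$. Only the stopping time depends on $s$, and it can be chosen by validation. Suppose that $n$ further observations $(X_i',Y_i')$ are available. Run \eqref{eq:boost} with $\eta=1/n$, and let $\hat M$ minimise $\sum_i(Y_i'-[F_M](X_i'))^2$ over $1\le M\le n^3$.

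\begin{theorem}\label{thm:adapt}
For every $s,R>0$,
\[
\sup_{f\in\A^s(R)}\E\|[F_{\hat M}]-f\|^2\lesssim(\log n)^\kappa\,n^{-\frac{2s}{2s+1}} .
\]
In particular, up to the logarithmic factor, the risk is at most of order
\begin{itemize}
\item[(i)] $n^{-2\alpha/(2\alpha+d)}$ on $\alpha$-H\"older balls, for every $\alpha>0$, if $D\ge d$;
\item[(ii)] $n^{-2\alpha/(2\alpha+k)}$ for sums of $\alpha$-H\"older functions of $k\le D$ coordinates each;
\item[(iii)] $n^{-2s/(2s+1)}$ with $1/s=\sum_i1/\alpha_i$, for functions that are $\alpha_i$-H\"older in $x_i$, if $D\ge d$;
\item[(iv)] $n^{-2s/(2s+1)}$ on Sobolev balls of mixed smoothness $s\in\mathbb N$, if $D\ge d$.
\end{itemize}
\end{theorem}

For Gaussian noise these powers of $n$ are minimax. See \cite{stone} for (i) and \cite{nussbaum} for (iii); cases (ii) and (iv) follow from (i) by considering functions of $k$ variables and of one variable. The estimator uses no knowledge of $s$, $R$, $\sigma$ or $p$. With $D=1$, case (ii) says that boosted random stumps are optimal in additive models of any regularity, with dependent covariates.

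Compared with \cite{ag,mgs}, there is no saturation at order two. Compared with \cite{cku}, no correction has to be designed, the loss is taken over the whole cube, and the classes (ii)--(iv) are covered. Compared with \cite{rand}, the partitions are independent, the dimension is arbitrary, and the estimator is computed in polynomial time.

\subsection{Extension to density estimation.}
In the model of \cite{rand}, one observes $X_1,\dots,X_n$ with density $f$. Let $\hat f_\T=\sum_{A\in\T}\ind_AP_n(A)/|A|$ be the histogram on $\T$, and let $\Pi_\T$ be the projection of $L^2(\Omega)$ on the functions constant on the leaves. With $\eta=1/n$, put
\[
F_0=0,\qquad F_{m+1}=F_m+\eta\,(\hat f_{\T_{m+1}}-\Pi_{\T_{m+1}}F_m).
\]
Let $\hat M\le n^3$ minimise $\|[F_M]\|_2^2-\frac2n\sum_i[F_M](X_i')$, where $(X_i')$ is a second sample of size $n$.

\begin{theorem}\label{thm:dens}
For every $s,R>0$, uniformly over the densities $f\in\A^s(R)$,
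\[
\E\|[F_{\hat M}]-f\|_2^2\lesssim(\log n)^\kappa\,n^{-\frac{2s}{2s+1}} .
\]
\end{theorem}

For $d=D=1$, a frequentist forest of stumps therefore matches the $L^1$ rates of \cite{rand} up to logarithms, and $f$ need not be bounded from below.

\subsection{Spectrum of the forest and role of the learning rate.}
The following identity underlies the three theorems above.

\begin{theorem}\label{thm:spec}
For all $d$, $D$ and $j\in\mathbb N_0^d$, one has $KL_j=\lambda_jL_j$. If $j$ has at most $D$ nonzero entries, then $\lambda_j\ge d^{-D}w_j^{-2}$. Otherwise $\lambda_j=0$.
\end{theorem}

Legendre expansions of smooth functions converge quickly whatever the boundary values. This is why no treatment of the boundary is needed. The smoothing also requires many trees with small weights, as the last result shows.

\begin{theorem}\label{thm:eta}
Let $d=D=1$, $p\equiv1$, $f(x)=x$, and let $\varepsilon\sim N(0,\sigma^2)$ be independent of $X$, with $\sigma>0$. For every fixed $\eta\in(0,1]$ there is $c>0$ such that, for $n$ large,
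\[
\inf_{M\ge1}\E\|F_M-f\|_n^2\ge c\,n^{-2/3}.
\]
\end{theorem}

With a constant learning rate, boosting thus does no better than the histogram rate. With $\eta=1/n$, Theorem~\ref{thm:fixed} gives $n^{-1+\delta}$ for the same function and any $\delta>0$.

\section{Discussion.}\label{sec:disc}

Hard trees of bounded depth, drawn independently and combined by boosting, can exploit any amount of regularity. Neither a Bayesian formulation nor correlated partitions are needed for this. The depth only limits the order of the interactions, the stopping time sets the resolution, and the learning rate must vanish for higher smoothness to be used.

The results have three limitations. The cuts do not depend on the responses, as in the other results on forests with $\alpha>1$ from \cite{ag,mgs,cku}. With greedy cuts the iteration is no longer linear, and we do not know which regularities it can exploit. The softmax trees of \cite{dd} would be a natural intermediate case. Next, we assume that the design density is smooth. This is used only in Lemma~\ref{lem:inverse}, and we have not looked for the weakest condition. Finally, neither the power of $\log n$ nor the choice $\eta=1/n$ has been optimised.

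\section{Proofs}\label{sec:proofs}

\subsection{Link with Legendre polynomials}

We identify a box $A=\prod_i[a_i,b_i]$ with $(a,b)\in\Omega^2$. A function of $(a,b)$ is called \emph{symmetric} if it is unchanged when $a_i$ and $b_i$ are exchanged, for each $i$. Write $\bar g(A)=|A|^{-1}\int_Ag$. For a bounded function $\varphi$ of the box, define
\[
K^\varphi g(x)=\E_\T\big[\varphi(A_\T(x))\,\bar g(A_\T(x))\big].
\]
Then $K^1=K$, and $K^\varphi$ is self-adjoint on $L^2(\Omega)$, since
\begin{equation}\label{eq:form}
\langle g',K^\varphi g\rangle_2=\E_\T\sum_{A\in\T}\varphi(A)\,|A|\,\bar g'(A)\,\bar g(A).
\end{equation}
An operator is \emph{$r$-banded} if its $(j,k)$ entry in the Legendre basis vanishes whenever $\max_i|j_i-k_i|>r$.

\begin{lemma}\label{lem:band}
If $\varphi$ is a symmetric polynomial of degree at most $r$ in each pair $(a_i,b_i)$, then $K^\varphi$ is $r$-banded.
\end{lemma}

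\begin{proof}
The successive cells containing $x$ form a Markov chain with transition operator $T=d^{-1}\sum_iT_i$. Displaying only the $i$-th pair of endpoints,
\[
T_iQ(a_i,b_i)=\frac1{b_i-a_i}\Big(\int_{a_i}^{x_i}Q(c,b_i)\,dc+\int_{x_i}^{b_i}Q(a_i,c)\,dc\Big).
\]
Let $Q$ be a polynomial in $(a,b,x)$ that is symmetric in $(a,b)$, and put $U(u,v)=\int_{x_i}^vQ(u,c)\,dc$. By symmetry, the first integral above is $-U(b_i,a_i)$. Hence
\[
T_iQ=\frac{U(a_i,b_i)-U(b_i,a_i)}{b_i-a_i}.
\]
The numerator is an antisymmetric polynomial in $(a_i,b_i)$, so it is divisible by $b_i-a_i$. Thus $T_iQ$ is again a symmetric polynomial, and its degree in each triple $(a_l,b_l,x_l)$ is at most that of $Q$.

The average $\bar L_j(a,b)$ is a symmetric polynomial of degree $j_i$ in $(a_i,b_i)$. Now $K^\varphi L_j(x)$ is the value of $T^D(\varphi\bar L_j)$ at the box $\Omega$. It is therefore a polynomial of degree at most $j_i+r$ in $x_i$, and is orthogonal to $L_k$ if $k_i>j_i+r$ for some $i$. Self-adjointness gives the same conclusion if $j_i>k_i+r$.
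\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Lemma~\ref{lem:band} with $\varphi=1$ shows that $K$ is diagonal. In dimension one, let $\gamma_k(j)=\E\|\Pi_\T L_j\|_2^2$ be the eigenvalue at depth $k$. It is nonnegative and nondecreasing in $k$, with $\gamma_k(0)=1$, and $\gamma_0(j)=0$ for $j\ge1$. At depth one, $K$ maps $x^j$ to
\[
\int_0^x\frac{1-c^{j+1}}{(j+1)(1-c)}\,dc+\int_x^1\frac{c^j}{j+1}\,dc=\frac1{j+1}\Big(\frac1{j+1}+\sum_{k=1}^j\frac{x^k}k\Big).
\]
The leading coefficient gives $\gamma_1(j)=1/(j(j+1))$ for $j\ge1$.

In dimension $d$, the operators $T_i$ act on separate variables. Hence $\lambda_j=\E\prod_i\gamma_{D_i}(j_i)$, where $(D_1,\dots,D_d)$ counts the coordinates chosen in $D$ uniform draws. If $j$ has more than $D$ nonzero entries, the product is always zero. Otherwise, all these coordinates are chosen with probability at least $d^{-D}$, and the product is then at least $w_j^{-2}$.
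\end{proof}

\subsection{Proofs of main results}

We first write boosting as a gradient descent. Let $\Hb$ be the $L^2$ space of functions of a box, with norm
\[
\|h\|_\Hb^2=\E_\T\sum_{A\in\T}P(A)h(A)^2,\qquad\text{and let}\qquad Sh(x)=\E_\T\,h(A_\T(x)).
\]
The operator $S:\Hb\to L^2(P)$ has adjoint $S^*g(A)=P(A)^{-1}\int_Ag\,dP$, and $SS^*=K_P$. Moreover $Sh(x)=\langle h,\chi_x\rangle_\Hb$ with $\chi_x(A)=\ind_A(x)/P(A)$. We have $\int\|\chi_x\|_\Hb^2\,dP=2^D$ and $S^*S=\int\chi_x\otimes\chi_x\,dP$. With $(\mu_k)$ the eigenvalues of $K_P$, put
\[
\Nd(t)=\sum_k\min(1,t\mu_k).
\]

Given the design, let $W(A)=P(A)/P_n(A)$ if $P_n(A)>0$, and $W(A)=1$ otherwise. Let $\Hb_n\subset\Hb$ be the Hilbert space with norm $\|h\|_*=\|W^{-1/2}h\|_\Hb$. Since $\E\,W(A)^{-1}\le2$, a deterministic $g\in\Hb$ satisfies $\E\|g\|_*^2\le2\|g\|_\Hb^2$.

Restricting $Sh$ to the design points defines $S_n:\Hb_n\to L^2(P_n)$. It is a contraction by Jensen's inequality. Its adjoint $S_n^*y(A)$ is the average of $y$ over the design points in $A$, and is $0$ if there are none. Put $K_n=S_nS_n^*$ and $C_n=S_n^*S_n$. Both lie between $0$ and $I$. Errors will be measured by
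\[
\tn{h}^2=\|Sh\|_n^2+t^{-1}\|h\|_*^2=\langle h,(C_n+t^{-1})h\rangle_* .
\]
For $m\le M$ and $u\in[0,1]$, let $q_m(u)=\eta\sum_{i<m}(1-\eta u)^i$. Then $q_m(u)\le\min(t,1/u)$, so that $u(u+t^{-1})q_m(u)^2\le2\min(1,tu)$. It follows that
\begin{equation}\label{eq:filter}
\tn{q_m(C_n)S_n^*y}^2\le2\langle y,\min(1,tK_n)y\rangle_n\le2\|y\|_n^2 .
\end{equation}
Also, for $k\le M$ and $t\ge1$, we have $(u+t^{-1})(1-\eta u)^{2k}\lesssim(1+\eta k)^{-1}$, whence
\begin{equation}\label{eq:decay}
\tn{(I-\eta C_n)^kh}\lesssim(1+\eta k)^{-1/2}\|h\|_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Lemma~\ref{lem:dim} gives $\Nd(t)\lesssim\ell^{d+D}\sqrt t$. Let $\G$ and $\Omega_0$ be the event and the set from Lemma~\ref{lem:transfer}. The event $\G$ depends on the design only, and $\sup W\lesssim\ell$ on $\G$.

\medskip
\noindent\textit{1) Randomness of the trees.} We argue conditionally on the data. Let $\rho_m=Y-F_m$ and $U_m=\Pi_{\T_{m+1},n}\,\rho_m$. Since $\Pi_{\T,n}$ is an orthogonal projection of $L^2(P_n)$,
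\[
\|\rho_{m+1}\|_n^2=\|\rho_m\|_n^2-\eta(2-\eta)\|U_m\|_n^2,\qquad\text{so that}\qquad\eta\sum_m\|U_m\|_n^2\le\|Y\|_n^2 .
\]
Also $\|U_m\|^2\le(\sup W)\|U_m\|_n^2$, because $U_m$ vanishes on empty leaves. The functions $\zeta_m=U_m-SS_n^*\rho_m$ are martingale differences. We decompose
\[
F_m=Sh_m+Z_m,\qquad h_m=\eta\sum_{k<m}S_n^*\rho_k,\qquad Z_m=\eta\sum_{k<m}\zeta_k .
\]
By orthogonality of the $\zeta_k$, and since $\E[\|Y\|_n^2\mid X_1,\dots,X_n]\lesssim1$,
\begin{equation}\label{eq:Z}
\E\|Z_M\|_n^2\lesssim\eta,\qquad\E\,\ind_\G\|Z_M\|^2\lesssim\ell\eta .
\end{equation}
Next, $h_{m+1}=(I-\eta C_n)h_m+\eta S_n^*(Y-Z_m)$. Solving this recursion gives $h_M=h^f+h^\varepsilon-h^Z$, where
\[
h^f=q_M(C_n)S_n^*f,\qquad h^\varepsilon=q_M(C_n)S_n^*\varepsilon,\qquad h^Z=\eta\sum_{k<M}q_{M-1-k}(C_n)S_n^*\zeta_k .
\]
Orthogonality and \eqref{eq:filter} yield $\E\tn{h^Z}^2\le2\eta^2\sum_k\E\|\zeta_k\|_n^2\lesssim\eta$.

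\medskip
\noindent\textit{2) Noise.} By \eqref{eq:filter}, the expectation of $\tn{h^\varepsilon}^2$ given the design is at most $2\sigma^2n^{-1}\tr\min(1,tK_n)$. The matrix of $K_n$ has entries $n^{-1}\langle\chi_{X_i},W\chi_{X_k}\rangle_\Hb$. Hence $K_n\preceq(\sup W)\Gamma$, where $\Gamma$ has entries $n^{-1}\langle\chi_{X_i},\chi_{X_k}\rangle_\Hb$.

Split each $\chi_x$ according to the eigenvalues of $S^*S$ that are at least $1/t$ and those that are smaller. This writes $\Gamma$ as a sum of two nonnegative matrices. The first has rank at most $\#\{k:\mu_k\ge1/t\}$, and the second has expected trace $\sum_{\mu_k<1/t}\mu_k$. By Weyl's inequalities, $\E\tr\min(1,t\Gamma)\le\Nd(t)$. Therefore
\[
\E\,\ind_\G\tn{h^\varepsilon}^2\lesssim\ell\,\Nd(t)/n .
\]

\medskip
\noindent\textit{3) Signal.} We show that some deterministic $g\in\Hb$ satisfies
\begin{equation}\label{eq:signal}
\|Sg-f\|^2+\E\tn{h^f-g}^2\lesssim t^{-s}+\ell^D\sqrt t/n .
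\end{equation}

Suppose first that $s<1/2$. Take $g$ from Lemma~\ref{lem:bias}(ii) with $N=\sqrt t$, so that $\|Sg-f\|^2\lesssim t^{-s}$ and $\|g\|_\Hb^2\lesssim t^{1-s}$. We have
\[
h^f-g=q_M(C_n)S_n^*(f-Sg)-(I-\eta C_n)^Mg,
\]
and \eqref{eq:signal} follows from \eqref{eq:filter} and \eqref{eq:decay}.

Suppose now that $s\ge1/2$. We use the population iteration $g_0=0$, $g_{m+1}=g_m+\eta S^*r_m$, where $r_m=f-Sg_m=(I-\eta K_P)^mf$, and we take $g=g_M$. By Lemma~\ref{lem:bias}(i), $\|r_M\|^2\lesssim t^{-s}$ and $\|r_m\|\lesssim(1+\eta m)^{-1/4}$. Subtracting the two recursions gives
\[
h^f-g=\eta\sum_{m<M}(I-\eta C_n)^{M-1-m}\delta_m,\qquad\delta_m=S_n^*r_m-S^*r_m .
\]
Fix a box $A$, and let $v=P(A)^{-1}\int_Ar_m^2\,dP$. Given that $A$ contains $k\ge1$ design points, $\delta_m(A)$ is centred with variance at most $v/k$, and its weight in $\|\cdot\|_*^2$ is $k/n$. If $A$ is empty, then $\delta_m(A)^2\le v$ and its weight is $P(A)$. These two cases have probabilities at most $\min(1,nP(A))$ and $e^{-nP(A)}$. Each therefore contributes at most $v\min(P(A),1/n)$ in expectation. By Lemma~\ref{lem:dim},
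\[
\E\|\delta_m\|_*^2\le2\int r_m(x)^2\,\E_\T\min\Big(1,\frac1{nP(A_\T(x))}\Big)\,dP(x)\lesssim\frac{\ell^D}n\|r_m\|^2 .
\]
Minkowski's inequality and \eqref{eq:decay} now give
\[
\big(\E\tn{h^f-g}^2\big)^{1/2}\lesssim\sqrt{\frac{\ell^D}n}\ \eta\sum_{m<M}\frac{(1+\eta m)^{-1/4}}{(1+\eta(M-1-m))^{1/2}}\lesssim\sqrt{\frac{\ell^D}n}\ t^{1/4},
\]
which proves \eqref{eq:signal}.

\medskip
\noindent\textit{4) Conclusion.} We have
\[
F_M-f=S(h_M-g)+(Sg-f)+Z_M,\qquad\E\,\ind_\G\tn{h_M-g}^2\lesssim t^{-s}+\ell^{d+D+1}\frac{\sqrt t}n+\eta .
\]
Together with \eqref{eq:Z} and \eqref{eq:signal}, this bounds $\E\,\ind_\G\|F_M-f\|_n^2$. The event $\G^c$ contributes $O(1/n)$, because $\|Y-F_M\|_n\le\|Y\|_n$.

For the second loss, $|[F_M]-f|\le\min(|F_M-f|,2\ell)$ once $\ell\ge R$. On $\G$, Lemma~\ref{lem:transfer} bounds the integral of $(S(h_M-g))^2$ over $\Omega_0$ by a multiple of $\ell\tn{h_M-g}^2$. The other two terms are controlled by \eqref{eq:Z} and \eqref{eq:signal}. Finally, $\G^c$ and $\Omega\setminus\Omega_0$ contribute at most a multiple of $\ell^2(1+\ell\Nd(t))/n\lesssim\ell^\kappa\sqrt t/n$.
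\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
We use the usual hold-out argument. Condition on the first sample and on the trees. Let $\Delta_M=[F_M]-f$, so that $|\Delta_M|\le2\ell$. For a validation point, put
\[
V_M=(Y'-[F_M](X'))^2-(Y'-f(X'))^2=\Delta_M(X')^2-2\varepsilon'\Delta_M(X').
\]
Take $u=c/\ell^2$ with $c$ small. Then
\begin{equation}\label{eq:holdout}
\E e^{-uV_M}\le\E e^{-(u-2u^2\sigma^2)\Delta_M(X')^2}\le e^{-u\|\Delta_M\|^2/2}.
\end{equation}
Let $\bar V_M$ be the average over the validation sample. By \eqref{eq:holdout} and Jensen's inequality,
\[
\E\max_{M\le n^3}\big(\tfrac12\|\Delta_M\|^2-\bar V_M\big)\le\frac{\log n^3}{un}\lesssim\frac{\ell^3}n .
\]
For any fixed $M$ we have $\bar V_{\hat M}\le\bar V_M$ and $\E\bar V_M=\|\Delta_M\|^2$. Hence $\E\|\Delta_{\hat M}\|^2\le2\|\Delta_M\|^2+C\ell^3/n$. It remains to apply Theorem~\ref{thm:fixed} with $M=\lceil n^{1+2/(2s+1)}\rceil$. Items (i)--(iv) follow from Lemma~\ref{lem:classes} and the triangle inequality.
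\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Fix $M$ with $1\le t\le n^2$, and let $\bar F_M$ be the expectation of $F_M$ given the data. Since $\langle\E_\T\hat f_\T,L_j\rangle_2=P_n(KL_j)=\lambda_jP_nL_j$,
\[
\bar F_M=\sum_j\big(1-(1-\eta\lambda_j)^M\big)(P_nL_j)\,L_j .
\]
Each $P_nL_j$ has mean $f_j$ and variance at most $R/n$. Lemmas~\ref{lem:bias} and \ref{lem:dim}, applied with $p\equiv1$, give
\[
\E\|\bar F_M-f\|_2^2\lesssim t^{-s}+\ell^{d+D}\sqrt t/n .
\]

Let $U_m=\hat f_{\T_{m+1}}-\Pi_{\T_{m+1}}F_m$, and let $\zeta_m$ be $U_m$ minus its expectation given the data and the earlier trees. Then $F_M-\bar F_M=\eta\sum_m(I-\eta K)^{M-1-m}\zeta_m$, so
\[
\E\|F_M-\bar F_M\|_2^2\le\eta^2\sum_{m<M}\E\|U_m\|_2^2 .
\]
Put $\xi_m=\hat f_{\T_{m+1}}-\Pi_{\T_{m+1}}f$, for which $\E\|\xi_m\|_2^2\le2^DR/n$. As $\Pi_{\T_{m+1}}(F_m-f)=\xi_m-U_m$,
\[
\|F_{m+1}-f\|_2^2-\|F_m-f\|_2^2=2\eta\langle\xi_m-U_m,U_m\rangle_2+\eta^2\|U_m\|_2^2\le2\eta\|\xi_m\|_2^2-\frac\eta2\|U_m\|_2^2 .
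\]
Summing over $m$, we get $\E\|F_M-\bar F_M\|_2^2\lesssim\eta(1+t/n)\lesssim\sqrt t/n$.

For the choice of $\hat M$, minimising the criterion amounts to minimising the average of
\[
V_M=\|\Delta_M\|_2^2-2\big(\Delta_M(X')-\E\Delta_M(X')\big),\qquad\Delta_M=[F_M]-f .
\]
The centred term in brackets is bounded by $4\ell$ and has variance at most $R\|\Delta_M\|_2^2$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain $\E e^{-uV_M}\le e^{-u\|\Delta_M\|_2^2/2}$ for $u=c/\ell^2$. We conclude as after \eqref{eq:holdout}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eta}]
Here constants may depend on $\eta$.

\medskip
\noindent\textit{1) Few trees.} Let $M\le n^{2/3}$ and $\delta=\eta/(32M)$, and let $c_1$ be the cut of the first tree. With probability at least $1/4$ for large $n$, the following all hold:
\begin{itemize}
\item $c_1\in[1/4,3/4]$, and the two leaf averages of the first tree differ by at least $1/4$ (their population values differ by $1/2$);
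\item no other tree cuts within distance $\delta$ of $c_1$;
\item each of $(c_1-\delta,c_1)$ and $(c_1,c_1+\delta)$ contains at least $n\delta/2$ design points.
\end{itemize}
On this event $F_M$ is constant on each of the two intervals and jumps by at least $\eta/4$ between them, while $f$ varies by at most $\eta/16$. So $|F_M-f|\ge\eta/16$ on the whole of one interval, and the risk is at least of order $\delta\gtrsim n^{-2/3}$.

\medskip
\noindent\textit{2) Many trees.} Let $M>n^{2/3}$. Given the data, the vector $F_M$ has mean $(I-(I-\eta K_n)^M)Y$. By Jensen's inequality the risk is at least
\[
\frac{\sigma^2}n\,\E\sum_k\big(1-(1-\eta\hat\mu_k)^M\big)^2,
\]
where the $\hat\mu_k$ are the eigenvalues of $K_n$. Divide $[0,1]$ into $N=\lfloor n^{1/3}\rfloor$ equal bins. With probability tending to one, every quarter of a bin contains between $n/(8N)$ and $n/(2N)$ design points. Let $\psi_k$ be supported on bin $k$ and constant on its two halves, with $P_n\psi_k=0$ and $\|\psi_k\|_n=1$. If $g=\sum_ka_k\psi_k$ and the cut $c$ of $\T$ lies in the middle half of bin $k$, then
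\[
\|\Pi_{\T,n}\,g\|_n^2\ge\big(P_n(g\ind_{[0,c]})\big)^2=a_k^2\big(P_n(\psi_k\ind_{[0,c]})\big)^2\gtrsim a_k^2/N .
\]
Integrating over $c$ gives $\langle g,K_ng\rangle_n\gtrsim N^{-2}\|g\|_n^2$. Thus $K_n$ has $N$ eigenvalues at least of order $N^{-2}\ge1/M$, and the risk is at least of order $N/n$.
\end{proof}

\subsection{Approximation theory for the forest operator.}

We first place the classical smoothness classes in our scale.

\begin{lemma}\label{lem:classes}
A bounded function $f$ belongs to $\A^s(R)$, with $R$ controlled by $\|f\|_\infty$ and the norms involved, in each of the following cases.
\begin{itemize}
\item[(a)] It depends on at most $D$ coordinates, it is $\alpha_i$-H\"older in each such coordinate $x_i$ uniformly in the others, and $1/s=\sum_i1/\alpha_i$.
\item[(b)] $D\ge d$, $s\in\mathbb N$, and $\partial^kf\in L^2(\Omega)$ for all $k\in\{0,\dots,s\}^d$.
\end{itemize}
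\end{lemma}

\begin{proof}
(a) Project $f$ on the polynomials of degree less than $m_i=\lfloor N^{s/\alpha_i}\rfloor$ in each relevant $x_i$. Only indices with $w_j\le\prod_im_i\le N$ are used. By Jackson's theorem, applied one coordinate at a time, the $L^2$ error is at most of order $\sum_im_i^{-\alpha_i}\lesssim N^{-s}$.

(b) In one variable, $\int_0^1(x(1-x))^k\,g^{(k)}(x)^2\,dx=\sum_{j\ge k}\frac{(j+k)!}{(j-k)!}\,g_j^2$. Taking tensor products and summing over $k$ gives $\sum_jw_j^{2s}f_j^2\lesssim\sum_k\|\partial^kf\|_2^2$.
\end{proof}

For a non-uniform design $K_P$ is no longer diagonal, but it can still be inverted on smooth functions. Let $\Hs^k$ be the space of $v\in V_D$ such that $\|v\|_{\Hs^k}^2=\sum_jw_j^{2k}v_j^2$ is finite.

\begin{lemma}\label{lem:inverse}
Let $k\ge0$ be an integer and $v\in\Hs^{k+2}$. There is $u\in\Hs^k$ such that
\[
K_Pu=v,\qquad\|u\|_{\Hs^k}\le C_k\|v\|_{\Hs^{k+2}},\qquad\int uv\,dP\lesssim\|v\|_{\Hs^1}^2 .
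\]
\end{lemma}

\begin{proof}
Call a bounded operator $G$ on $V_D$ \emph{almost banded} if there are $r$-banded operators $G_r$ such that $\|G-G_r\|$ decays faster than every power of $r$. We use two facts, which go back to \cite{dms,jaffard}.

First, such a $G$ is bounded on every $\Hs^k$. Indeed, an $r$-banded operator $G'$ has at most $(2r+1)^d$ nonzero diagonals, each with entries bounded by $\|G'\|$. Along these diagonals the weights $w_j$ change by a factor at most $(1+r)^d$. So the norm of $G'$ on $\Hs^k$ is at most $(2r+1)^d(1+r)^{dk}\|G'\|$. Apply this to the terms of the series $G=G_1+\sum_{i\ge0}(G_{2^{i+1}}-G_{2^i})$.

Second, if in addition $cI\preceq G\preceq CI$ with $c>0$, then $G^{-1}$ is almost banded. For large $r$ we have $\|I-G_r/C\|\le1-c/(2C)$, and $\|G^{-1}-G_r^{-1}\|$ is of order $\|G-G_r\|$. The first $r$ terms of the series $G_r^{-1}=C^{-1}\sum_i(I-G_r/C)^i$ form an $r^2$-banded operator, and the remainder is exponentially small in $r$.

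Now let $\varphi(A)=|A|/P(A)$, that is,
\[
\varphi(a,b)=\Big(\int_\Omega p\big((a_i+y_i(b_i-a_i))_{i\le d}\big)\,dy\Big)^{-1}.
\]
This function is symmetric, positive and $C^\infty$ on $\Omega^2$, and $K_Pg=K^\varphi(pg)$. A leaf restricts at most $D$ coordinates, so its indicator lies in $V_D$. Hence $K^\varphi$ maps into $V_D$ and vanishes on its orthogonal complement.

By Theorem~\ref{thm:spec}, $K$ is diagonal with positive entries on $V_D$. By \eqref{eq:form}, for bounded $\psi$ the matrix $B^\psi=K^{-1/2}K^\psi K^{-1/2}$ defines an operator on $V_D$ with
\[
(\inf\psi)\,I\preceq B^\psi\preceq(\sup\psi)\,I .
\]
By Jackson's theorem, $\varphi$ is approximated uniformly by polynomials $\varphi_r$ of degree $r$, faster than every power of $r$. Averaging over the exchanges $a_i\leftrightarrow b_i$ makes $\varphi_r$ symmetric without increasing the error. Lemma~\ref{lem:band} shows that $B^{\varphi_r}$ is $r$-banded, and $\|B^\varphi-B^{\varphi_r}\|\le\|\varphi-\varphi_r\|_\infty$. So $B=B^\varphi$ is almost banded and bounded below.

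Let $J$ be multiplication by $p$ followed by orthogonal projection on $V_D$. It is also bounded below on $V_D$. It is almost banded, since multiplication by a polynomial of degree $r$ is $r$-banded. On $V_D$ we have $K_P=K^{1/2}BK^{1/2}J$, and we set
\[
u=J^{-1}K^{-1/2}B^{-1}K^{-1/2}v .
\]
The operators $J^{-1}$ and $B^{-1}$ are bounded on every $\Hs^i$. Since $\lambda_j\gtrsim w_j^{-2}$, the operator $K^{-1/2}$ is bounded from $\Hs^{i+1}$ to $\Hs^i$. This proves the first two claims. For the third,
\[
\int uv\,dP=\langle Ju,v\rangle_2=\langle B^{-1}K^{-1/2}v,K^{-1/2}v\rangle_2\lesssim\|v\|_{\Hs^1}^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bias}
Let $f\in\A^s(R)$.
\begin{itemize}
\item[(i)] For all $m\ge0$ and $\eta\in(0,1]$, $\|(I-\eta K_P)^mf\|\lesssim(1+\eta m)^{-s/2}$.
\item[(ii)] If $s<1$, then for each $N\ge1$ there is $g\in\Hb$ with $\|Sg-f\|\lesssim N^{-s}$ and $\|g\|_\Hb\lesssim N^{1-s}$.
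\end{itemize}
\end{lemma}

\begin{proof}
Let $v=\sum_{w_j\le N}f_jL_j$. Then $\|f-v\|\lesssim N^{-s}$. Summing over dyadic ranges of $w_j$ gives $\|v\|_{\Hs^k}\lesssim N^{k-s}$ for any fixed $k>s$.

(i) Fix an integer $k>s/2$. Applying Lemma~\ref{lem:inverse} $k$ times, we get $v=K_P^ku$ with $\|u\|\lesssim N^{2k-s}$. Since $y^k(1-\eta y)^m\lesssim(1+\eta m)^{-k}$ on $[0,1]$,
\[
\|(I-\eta K_P)^mf\|\lesssim N^{-s}+(1+\eta m)^{-k}N^{2k-s}.
\]
Take $N=(1+\eta m)^{1/2}$.

(ii) Write $v=K_Pu$ as in Lemma~\ref{lem:inverse} and put $g=S^*u$. Then $Sg=v$ and $\|g\|_\Hb^2=\int uv\,dP\lesssim N^{2-2s}$.
\end{proof}

\section{Supplementary materials.}

\subsection{Small leaves and effective dimension.}

\begin{lemma}\label{lem:dim}
Let $\omega(u)=u(1+\log_+(1/u))^D$. For all $u>0$ and $x\in\Omega$,
\[
\E_\T\min\Big(1,\frac u{|A_\T(x)|}\Big)\lesssim\omega(u),\qquad\E_\T\sum_{A\in\T}\min\Big(1,\frac u{|A|}\Big)\lesssim\omega(u).
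\]
Moreover $\Nd(t)\lesssim\sqrt t\,(1+\log t)^{d+D}$ for $t\ge1$.
\end{lemma}

\begin{proof}
Along a fixed branch, or along the branch of $x$, the relative positions $U_1,\dots,U_D$ of the cuts are i.i.d.\ uniform. The leaf has volume at least $\prod_k\min(U_k,1-U_k)=2^{-D}e^{-G}$, where $G$ has the Gamma$(D,1)$ law. Splitting the expectation at $G=\log_+(1/u)$ gives $\E\min(1,2^Due^G)\lesssim\omega(u)$. This proves the first two bounds.

For any finite-dimensional subspace $V$ of $L^2(P)$, with orthogonal projection $\Pi_V$,
\[
\Nd(t)\le\dim V+t\,\tr\big((I-\Pi_V)K_P\big)=\dim V+t\,\E_\T\sum_{A\in\T}\frac{\|\ind_A-\Pi_V\ind_A\|^2}{P(A)} .
\]
Let $V$ be spanned by the tensor Haar functions whose levels $l_1,\dots,l_d$ sum to at most $k$. Then $\dim V\lesssim2^kk^{d-1}$. The indicator of an interval has at most two nonzero Haar coefficients at level $l$, and their squares sum to $O(2^{-l})$. Hence $\|\ind_A-\Pi_V\ind_A\|^2\lesssim\min(|A|,2^{-k}k^{d-1})$ for every box $A$. The second bound now gives
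\[
\Nd(t)\lesssim2^kk^{d-1}+t\,2^{-k}k^{d-1+D},
\]
and we take $k=1+\lceil\log_2\sqrt t\,\rceil$.
\end{proof}

\subsection{Comparison of empirical and population norms.}

We use two known inequalities. The first is the relative deviation bound \cite[Theorem 5.1]{bbl}, applied to boxes. With probability at least $1-1/n$, every box $A$ satisfies
\begin{equation}\label{eq:vc}
P(A)-P_n(A)\le C\sqrt{P(A)\,\ell/n}.
\end{equation}
The second is Bernstein's inequality for operators \cite{minsker}, \cite[Chapter 7]{tropp}. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ in a separable Hilbert space, with $\|\xi_1\|^2\le b$ and $\E\,\xi_1\otimes\xi_1\preceq I$. There are absolute constants $c,C>0$ such that, if $1\le b\le cn$,
\begin{equation}\label{eq:bern}
\mathbb P\Big(\Big\|\frac1n\sum_i\xi_i\otimes\xi_i-\E\,\xi_1\otimes\xi_1\Big\|>\frac12\Big)\le Cb\,e^{-cn/b}.
\end{equation}

\begin{lemma}\label{lem:transfer}
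Let $t\ge1$. There are a deterministic set $\Omega_0\subset\Omega$ and an event $\G$, depending on the design only, such that $P(\Omega\setminus\Omega_0)\lesssim\ell\,\Nd(t)/n$ and $\mathbb P(\G^c)\le2/n$. On $\G$,
\[
\sup_AW(A)\lesssim\ell,\qquad\int_{\Omega_0}(Sh)^2\,dP\lesssim\ell\,\tn{h}^2\quad\text{for all }h\in\Hb_n .
\]
\end{lemma}

\begin{proof}
Under \eqref{eq:vc}, a box with $P(A)\ge4C^2\ell/n$ has $W(A)\le2$. A smaller nonempty box has $W(A)\le nP(A)\lesssim\ell$. This proves the bound on $W$.

The vectors $\chi_x$ are unbounded, so we reweight them, following an idea of \cite{cohen}. Let $b=c_0n/\ell$ with $c_0$ small. For measurable $v:\Omega\to[0,1]$, put
\[
\Sigma_v=\int v(x)\,\chi_x\otimes\chi_x\,dP(x),\qquad\Lambda_v(x)=\langle\chi_x,(\Sigma_v+t^{-1})^{-1}\chi_x\rangle_\Hb .
\]
Define $v_0=1$ and $v_{k+1}=\min(1,b/\Lambda_{v_k})$. Since $\Lambda_v$ increases when $v$ decreases, the sequence $(v_k)$ is nonincreasing. Let $v$ be its limit. By dominated convergence $\Sigma_{v_k}\to\Sigma_v$ in norm, so $v=\min(1,b/\Lambda_v)$ almost everywhere. Thus $v\Lambda_v\le b$, with equality outside $\Omega_0=\{v=1\}$. As $\Sigma_v\preceq S^*S$,
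\[
b\,P(\Omega\setminus\Omega_0)\le\int v\Lambda_v\,dP=\tr\big(\Sigma_v(\Sigma_v+t^{-1})^{-1}\big)\le\Nd(t).
\]

The vectors $\xi_i=\sqrt{v(X_i)}\,(\Sigma_v+t^{-1})^{-1/2}\chi_{X_i}$ satisfy the assumptions of \eqref{eq:bern}. For $c_0$ small, with probability at least $1-1/n$, every $h\in\Hb$ therefore satisfies
\[
\int v\,(Sh)^2\,dP-\int v\,(Sh)^2\,dP_n\le\frac12\Big(\int v\,(Sh)^2\,dP+t^{-1}\|h\|_\Hb^2\Big).
\]
This implies $\int_{\Omega_0}(Sh)^2\,dP\le2\|Sh\|_n^2+t^{-1}\|h\|_\Hb^2$. Let $\G$ be the intersection of this event with \eqref{eq:vc}. The claim follows from $\|h\|_\Hb^2\le(\sup W)\|h\|_*^2$.
\end{proof}

\end{document}
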